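# A short proof of the gluing theorem for contact instantons

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Oh's gluing theorem for contact instantons with Legendrian boundary, and of its analogue for cylinders with vanishing charge. Existence, smoothness, injectivity and surjectivity of the gluing map all follow from one uniformly invertible linear operator and one Taylor estimate. No decay estimate on the neck is needed, and no derivative in the gluing length is estimated.

## 1. The theorem

Let $(M,\lambda)$ be a contact manifold, not necessarily compact. Write $R$ for the Reeb field and $\pi:TM\to\xi=\ker\lambda$ for the projection along $R$. Let $\Lambda_0,\Lambda_1$ be Legendrian submanifolds, and let $J_t$, $t\in I=[0,1]$, be a smooth family of $d\lambda$-compatible complex structures on $\xi$.

A *contact instanton* is a map $w:\mathbb R\times I\to M$ with $w(\tau,i)\in\Lambda_i$ for $i=0,1$ and
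$$
\Upsilon(w):=\Big(\pi\partial_\tau w+J_t\pi\partial_tw,\ \ \partial_\tau\big(\lambda(\partial_\tau w)\big)+\partial_t\big(\lambda(\partial_tw)\big)\Big)=0 .
$$
These are the equations $\bar\partial^\pi w=0$ and $d(w^*\lambda\circ j)=0$.

A *chord* of action $T$ is a path $\gamma:I\to M$ from $\Lambda_0$ to $\Lambda_1$ with $\dot\gamma=TR(\gamma)$. It is *nondegenerate* if the linearized Reeb flow carries $T_{\gamma(0)}\Lambda_0$ to a complement of $T_{\gamma(1)}\Lambda_1$ in $\xi$.

Fix $k\ge2$ and $p>2$. As in [O, §3.1], let $\mathcal B(\gamma_-,\gamma_+)$ be the Banach manifold of maps that satisfy the boundary conditions and converge in the $W^{k,p}$ sense to $\gamma_\pm$ at $\pm\infty$. Let $\widetilde{\mathcal M}(\gamma_-,\gamma_+)$ be the set of zeros of $\Upsilon$ in it that are not independent of $\tau$. Let $\mathcal M(\gamma_-,\gamma_+)$ be the quotient by the translations
$$w^s(\tau,t)=w(\tau+s,t).$$
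A zero $w$ is *regular* if $D\Upsilon(w)$ is onto.

To describe breaking, embed $M$ in a Euclidean space. Call $[a,a+1]\times I$ a *square*, and put
$$|x|_a=\|x\|_{W^{k,p}([a,a+1]\times I)},\qquad |x|_*=\sup_a|x|_a .$$
For $u=(u_-,u_+)\in\widetilde{\mathcal M}(\gamma_-,\gamma)\times\widetilde{\mathcal M}(\gamma,\gamma_+)$ put
$$
d_K(w,u)=\max\Big\{\sup_{a\le0}|w-u_-^{K}|_a,\ \sup_{a\ge0}|w-u_+^{-K}|_a\Big\}.
$$
A sequence in $\mathcal M(\gamma_-,\gamma_+)$ *converges to the broken trajectory* $u$ if it has representatives $w_\nu$ with $d_{K_\nu}(w_\nu,u)\to0$ for some $K_\nu\to\infty$. By elliptic regularity, this implies $w_\nu^{\pm K_\nu}\to u_\pm$ in $C^\infty_{\rm loc}$.

The representatives of $u_\pm$ do not matter. Suppose we move the centres $\pm K_\nu$ by amounts tending to $s_\pm$, and translate $w_\nu$ to make them symmetric again. We then get convergence to $(u_-^{s_-},u_+^{s_+})$, because both $u_-^K$ and $u_+^{-K}$ approach $\gamma$ near $\tau=0$.

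**Theorem 1.** *Let $\gamma_-,\gamma,\gamma_+$ be nondegenerate chords. Let $\mathcal K_-\subset\mathcal M(\gamma_-,\gamma)$ and $\mathcal K_+\subset\mathcal M(\gamma,\gamma_+)$ be compact sets of regular trajectories. There are an open neighbourhood $\mathcal N$ of $\mathcal K_-\times\mathcal K_+$, a number $K_0>0$, and a map*
$$\operatorname{Glue}:\mathcal N\times(K_0,\infty)\to\mathcal M(\gamma_-,\gamma_+)$$
*with the following properties.*

**(a)** *It is a diffeomorphism onto an open set of regular trajectories.*

**(b)** *If $u_\nu\to u$ in $\mathcal N$ and $K_\nu\to\infty$, then $\operatorname{Glue}(u_\nu,K_\nu)$ converges to $u$.*

**(c)** *Every sequence converging to some $u\in\mathcal N$ is eventually of the form in (b).*

In the coordinate $-1/K$, the map therefore extends to a collar $\mathcal N\times(-1/K_0,0]$ whose boundary is the inclusion of the broken trajectories.

Parts (a) and (b) are Oh's gluing theorem [O, Theorem B.2]. Part (c), surjectivity of gluing, is not in his statement. Section 6 proves the closed-string version.

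## 2. Previous proofs, and what is new

Oh's argument [O, §§5–9] uses exponential decay and the formula for $D\Upsilon$ in terms of the contact triad connection. It builds a right inverse from the two diagonal blocks of $D\Upsilon$, which are assumed to be separately surjective (his Hypothesis 9.1). We need none of these.

Contact instantons on a strip lift to pseudoholomorphic strips in the symplectization, so the other gluing proofs in Floer theory are also natural points of comparison. The complete proofs I know follow two main routes.

- **Floer's route** [F1], developed in [AD, Sch, FOOO, HT, P1, P2], corrects a preglued map using a right inverse. It then treats injectivity and surjectivity by further analysis. Surjectivity requires an a priori estimate on long necks, to place a competing solution in a small Sobolev ball; see [P1, §C.11] or [FOOO, §7]. Differentiability in the gluing length, where it is proved, takes additional work.
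- **The boundary-value route** [KM, Si] intersects infinite-dimensional manifolds of solutions on truncated domains. It requires trace spaces and a $C^1$ convergence theorem for these manifolds as the neck grows.

What is new here is the proof. It keeps the cutoff and the contraction from Floer's route and removes the further analysis by three observations.

1. After adding finitely many equations, the linearization has an explicit *two-sided* approximate inverse. This uses only locality and translation invariance, so the mixed order of $\Upsilon$ plays no role.
2. The Taylor remainder is controlled by $|h|_*\|h\|$, not merely by $\|h\|^2$. The contraction estimate therefore gives uniqueness in a *uniform* neighbourhood, and surjectivity needs no neck estimate.
3. The added equations define an explicit smooth map from unbroken trajectories to broken ones. Glue is its inverse, so it is smooth and injective without further estimates.

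Several ingredients have precedents. Cutoffs with $\beta_-^2+\beta_+^2=1$ appear in Donaldson's linear gluing [D, Ch. 3]. Pardon fixes kernels by point evaluations [P1, P2]. Barraud and Cornea use the transit time between action levels as gluing parameter [BC, Appendix]. Wehrheim obtains Morse gluing maps by inverting evaluation charts [W]. Observation 2 is analogous to uniqueness in the shadowing lemma of hyperbolic dynamics.

## 3. Preliminaries

The first two facts below are what make the moduli spaces in Theorem 1 manifolds. None of the three concerns gluing.

**Fredholm property.** Write a variation of $w$ as $\eta+gR$, with $\eta$ in $\xi$. Then $g=0$ on the boundary, and the variation of $w^*\lambda$ is $dg+d\lambda(\eta,\pi dw)$. Hence
$$
D\Upsilon(w)(\eta+gR)=(D^\pi\eta,\ \Delta g)+\big(g\,B(\pi dw),\ \operatorname{div}d\lambda(\eta,\pi dw)\big), \tag{1}
$$
where $B$ is a bundle map and $D^\pi$ is a real-linear Cauchy–Riemann operator on $w^*\xi$.

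The operator $D^\pi$ has Lagrangian boundary conditions and nondegenerate limits, so it is Fredholm [F2]. The Dirichlet Laplacian on the strip is invertible. The last term is compact, since multiplication by $\pi dw\in W^{k-1,p}$ is compact from $W^{k,p}$ to $W^{k-1,p}$. Thus the regular zeros form a finite-dimensional manifold $\widetilde{\mathcal M}^{\rm reg}$.

**Elliptic regularity.** If $\Upsilon(w)=0$ and $df=w^*\lambda\circ j$, then $(f,w)$ is pseudoholomorphic in $\mathbb R\times M$, with totally real boundary conditions $\mathbb R\times\Lambda_i$. Such curves are smooth, and their $W^{1,p}_{\rm loc}$ convergence implies $C^\infty_{\rm loc}$ convergence [MS, Appendix B]. Applied to difference quotients in a parameter, the same elliptic estimates show that $(w,\tau,t)\mapsto w(\tau,t)$ is smooth on $\widetilde{\mathcal M}^{\rm reg}\times\mathbb R\times I$. In particular, translation acts smoothly on $\widetilde{\mathcal M}^{\rm reg}$.

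**Unique continuation.** Let $v$ solve $\partial_\tau v+\hat J(\tau,t)\partial_tv=0$ on a connected open set, with $\hat J$ smooth and $\hat J^2=-1$. If $v$ has a non-isolated zero, then $v\equiv0$ [FHS, §2].

We normalize translations using the action $A(w)=\int_I\lambda(\partial_tw(0,t))\,dt$.

**Lemma 2.** *For $w\in\widetilde{\mathcal M}(\gamma_-,\gamma_+)$, the function $s\mapsto A(w^s)$ has positive derivative. Its limits at $\pm\infty$ are the actions of $\gamma_\pm$.*

*Proof.* The limits follow from $W^{k,p}\subset C^1$. Since $\lambda$ vanishes on $\Lambda_i$,
$$\frac{d}{ds}A(w^s)=\int_I d\lambda(\partial_\tau w,\partial_tw)(s,t)\,dt=\int_I|\pi\partial_\tau w(s,t)|_{J_t}^2\,dt .$$
Suppose this vanishes for some $s$. Then $\pi dw=0$ along $\{s\}\times I$.

In a Reeb flow box, the projection $v$ of $w$ to the space of flow lines solves an equation $\partial_\tau v+\hat J\partial_tv=0$. So does $v$ minus any constant. Unique continuation, applied from box to box, gives $\pi dw\equiv0$.

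Now $w^*\lambda$ is closed and coclosed, so $\lambda(\partial_\tau w)$ is harmonic. It vanishes on the boundary and at infinity, hence everywhere. Thus $\partial_\tau w=0$, which we excluded. ∎

## 4. Local existence and uniqueness

Let
$$\mathcal P=\widetilde{\mathcal M}^{\rm reg}(\gamma_-,\gamma)\times\widetilde{\mathcal M}^{\rm reg}(\gamma,\gamma_+).$$
Fix $u\in\mathcal P$, and let $m$ be the dimension of $\mathcal P$ at $u$.

A *probe* at $u$ is a smooth $\mathbb R^m$-valued function $\ell(v_-,v_+)$ of the restrictions of two maps $v_\pm$ to a compact window $[-L,L]\times I$. It must be defined when these restrictions are $W^{k,p}$-close to those of $u_\pm$, and it must restrict to a local chart of $\mathcal P$ at $u$. Put
$$\ell_K(w)=\ell(w^{-K},w^K).$$

**Proposition 3.** *Let $\ell$ be a probe at $u$, let $K_\nu\to\infty$, and let $q_\nu\to\ell(u)$. For large $\nu$ there are $w_\nu\in\widetilde{\mathcal M}(\gamma_-,\gamma_+)$ with*
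$$\ell_{K_\nu}(w_\nu)=q_\nu,\qquad d_{K_\nu}(w_\nu,u)\to0 .$$
*Any two such sequences agree for large $\nu$. Moreover, for large $\nu$, the strip $w_\nu$ is regular and $\ell_{K_\nu}$ is a local chart of $\widetilde{\mathcal M}(\gamma_-,\gamma_+)$ at $w_\nu$.*

*Proof.* We drop the index $\nu$. Constants are independent of $K$, and $o(1)$ refers to norms or operator norms as $K\to\infty$.

**Step 1. Charts.** Choose a connection on $\xi$. Choose a complete $t$-dependent metric on $M$ for which, at $t=i$, the submanifold $\Lambda_i$ is totally geodesic near the closures of the images of $u_\pm$.

For a smooth map $b$ satisfying the boundary conditions, put
$$X_b=\{x\in W^{k,p}(b^*TM):x(\tau,i)\in T\Lambda_i\},\qquad Y_b=W^{k-1,p}(b^*\xi)\oplus W^{k-2,p}.$$
Define $F_b:X_b\to Y_b$ by transporting $\Upsilon(\exp_bx)$ back to $b$ along geodesics. On $C^0$-small sections, $x\mapsto\exp_bx$ is a chart of $\mathcal B$.

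Cut off the tails of $u_\pm$ to write $u_\pm=\exp_{b_\pm}x_\pm$. After enlarging $L$, we may assume that $x_\pm$ is $C^0$-small and that $b_\pm$ equals its limiting chords for $|\tau|\ge L$.

From now on, translate all objects with subscript $\pm$ so that they are centred at $\tau=\pm K$. This changes no norms. Let $b_K$ equal $b_-$ for $\tau\le K-L$ and $b_+$ for $\tau\ge L-K$. On the overlap, both equal $\gamma$. Write $F_\pm:X_\pm\to Y_\pm$ and $F_K:X_K\to Y_K$ for the resulting operators. We use the following property.

> **(L)** These operators are local. On each square they are smooth maps $W^{k,p}\to W^{k-1,p}\oplus W^{k-2,p}$. Their derivatives of each order are bounded on bounded sets, uniformly in the square and in $K$.

Indeed, the first component has the form $f_1(\tau,t,x)\nabla x+f_0(\tau,t,x)$, and the second is the divergence of such an expression. On a square, $W^{k-1,p}$ is a Banach algebra on which smooth functions act smoothly by composition. The bounds are uniform because only translates of the two fixed maps $b_\pm$ occur, and these are independent of $\tau$ outside a compact set.

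Put $X=X_-\oplus X_+$, express $\ell$ and $\ell_K$ in the charts, and set
$$\mathcal F=(F_-,F_+,\ell),\qquad \mathcal F_K=(F_K,\ell_K).$$
By regularity and the definition of a probe, the operator
$$P=d\mathcal F(x_-,x_+):X\to Y_-\oplus Y_+\oplus\mathbb R^m$$
is invertible. The norm of its inverse does not depend on $K$.

**Step 2. Three estimates.** Choose a smooth function $\vartheta$ equal to $0$ on $(-\infty,-\frac12]$ and to $\frac\pi2$ on $[\frac12,\infty)$. Put
$$\beta_-=\cos\vartheta(\tau/K),\qquad \beta_+=\sin\vartheta(\tau/K).$$
Define merging and splitting maps by
$$\mu(h_-,h_+)=\beta_-h_-+\beta_+h_+,\qquad \sigma h=(\beta_-h,\beta_+h).$$
We use these formulas on both the $X$ and the $Y$ spaces, and let $\mu,\sigma$ be the identity on $\mathbb R^m$. They are uniformly bounded, and $\mu\sigma=1$.

Put $x_K=\mu(x_-,x_+)$ and $P_K=d\mathcal F_K(x_K)$. We claim that, for large $K$ and some fixed $r_0>0$,
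$$\mathcal F_K(x_K)=(0,\ell(u))+o(1),\tag{2}$$
$$P_K\text{ is invertible and }\|P_K^{-1}\|\le C,\tag{3}$$
$$\|\mathcal F_K(x+h)-\mathcal F_K(x)-P_Kh\|\le C\big(\|x-x_K\|+|h|_*\big)\|h\|,\tag{4}$$
where (4) holds whenever $\|x-x_K\|\le r_0$ and $|h|_*\le r_0$.

Call the region $|\tau|\le K/2+1$ the *middle*. There $F_-,F_+,F_K$ are all the same operator $F_\gamma$, and $F_\gamma(0)=0$. The norms of $x_\pm$ over the middle tend to zero, being tails of convergent integrals. The same then holds for $x_K$.

*Proof of (2).* We have $x_K=x_\pm$ for $\pm\tau\ge K/2$. So $\ell_K(x_K)=\ell(u)$, and $F_K(x_K)$ vanishes for $|\tau|\ge K/2$. On each middle square its norm is at most $C|x_K|_a$, by (L). Summing $p$-th powers gives (2).

*Proof of (3).* We first show that
$$P_K\mu-\mu P=o(1),\qquad \sigma P_K-P\sigma=o(1).\tag{5}$$
The $\mathbb R^m$ components of both differences vanish, since the two windows lie in $\pm\tau\ge K/2$. The other components vanish for $|\tau|\ge K/2$, by locality.

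On the middle, (L) shows that $dF_\pm(x_\pm)$ and $dF_K(x_K)$ differ from $D=dF_\gamma(0)$ by $o(1)$. After replacing all three by $D$, only the commutators $[D,\beta_\pm]$ remain. These are $O(1/K)$, because each term contains a derivative of $\beta_\pm$. This proves (5).

The uniformly bounded operator $Q_K=\mu P^{-1}\sigma$ now satisfies
$$P_KQ_K=\mu PP^{-1}\sigma+o(1)=1+o(1),$$
$$Q_KP_K=\mu P^{-1}P\sigma+o(1)=1+o(1).$$
This gives (3).

*Proof of (4).* By (L) and the mean value theorem, the $F_K$ part of the remainder has norm at most $C(|x-x_K|_a+|h|_a)|h|_a$ on each square. Sum $p$-th powers over $a\in\mathbb Z$. The same bound holds for $\ell_K$, which is a fixed smooth function on two windows of fixed length.

**Step 3. Contraction.** The solutions of $\mathcal F_K(x)=(0,q)$ are the fixed points of
$$\Theta(x)=x-P_K^{-1}\big(\mathcal F_K(x)-(0,q)\big).$$
By (3) and (4), there is $r>0$, independent of $K$, such that
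$$\|\Theta(x+h)-\Theta(x)\|\le\tfrac12\|h\|\qquad\text{if }\ \|x-x_K\|\le r,\quad |h|_*\le r.\tag{6}$$

Since $|h|_*\le C\|h\|$, the map $\Theta$ halves distances on a ball of fixed radius about $x_K$. By (2) and (3), it moves $x_K$ by $o(1)$. It therefore has a fixed point $x$ with $\|x-x_K\|\to0$.

On squares with $\pm a\ge0$, the norm $|x_K-x_\pm|_a$ tends uniformly to zero. So a sequence in $\mathcal B(\gamma_-,\gamma_+)$ satisfies $d_K(w,u)\to0$ exactly when, eventually, $w=\exp_{b_K}x'$ with $x'\in X_K$ and $|x'-x_K|_*\to0$. In particular, $w=\exp_{b_K}x$ has the required properties.

Any other such sequence of solutions gives fixed points $x+h$ with $|h|_*\to0$. The norm $\|h\|$ is finite, and we need no bound on it: (6) gives $\|h\|\le\frac12\|h\|$, so $h=0$.

Finally, (6) gives $\|d\Theta(x)\|\le\frac12$, so $d\mathcal F_K(x)$ is invertible. This says that $w$ is regular and that $d\ell_K$ is an isomorphism on $\ker D\Upsilon(w)$. ∎

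## 5. Proof of Theorem 1

We may assume that $\mathcal K_\pm$ are nonempty. By Lemma 2, the actions of the three chords satisfy $T_-<T<T_+$. Put $\alpha_\pm=(T+T_\pm)/2$.

**Step 1. Slices.** By Lemma 2 and the implicit function theorem, the regular parts of $\mathcal M(\gamma_-,\gamma)\times\mathcal M(\gamma,\gamma_+)$ and of $\mathcal M(\gamma_-,\gamma_+)$ are diffeomorphic, respectively, to
$$S=\{u\in\mathcal P:A(u_\pm)=\alpha_\pm\},$$
$$S'=\{(w,K)\in\widetilde{\mathcal M}^{\rm reg}(\gamma_-,\gamma_+)\times(0,\infty):A(w^{\pm K})=\alpha_\pm\}.$$
Thus $2K$ is the time that $w$ takes to pass from action $\alpha_-$ to action $\alpha_+$. Choose a relatively compact open set $\mathcal N\subset S$ containing $\mathcal K_-\times\mathcal K_+$.

**Step 2. A global probe.** Evaluation of $u_-$ and $u_+$ at a suitable finite set of points embeds a neighbourhood $\mathcal N'\subset S$ of $\overline{\mathcal N}$ in a Euclidean space.

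Indeed, a nonzero tangent vector to $S$ is a pair of vector fields that is nonzero at some point. By compactness of the unit sphere bundle, finitely many points give an immersion along $\overline{\mathcal N}$. An immersion separates nearby distinct elements. The remaining pairs form a compact set, and finitely many further points separate them. An immersion that is injective on a compact set embeds a neighbourhood of it.

Call this evaluation map $\operatorname{ev}$. Let $\rho$ be the projection of a tubular neighbourhood of $\operatorname{ev}(\mathcal N')$ onto $\mathcal N'$. Define
$$\ell(v_-,v_+)=\big(\rho(\operatorname{ev}(v_-,v_+)),\ A(v_-)-\alpha_-,\ A(v_+)-\alpha_+\big)\in\mathcal N'\times\mathbb R^2 .$$
The last two components cut out $S$ transversely in $\mathcal P$, and the first is the identity on $\mathcal N'$. So, in local coordinates on $\mathcal N'$, the map $\ell$ is a probe at every $u\in\mathcal N'$, and $\ell(u)=(u,0)$.

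**Step 3. Definition of Glue.** We claim that there are $\varepsilon,K_0>0$ with the following property. For $u\in\overline{\mathcal N}$ and $K>K_0$, exactly one $w\in\widetilde{\mathcal M}(\gamma_-,\gamma_+)$ satisfies
$$\ell_K(w)=(u,0),\qquad d_K(w,u)<\varepsilon .\tag{7}$$
Moreover, this $w$ is regular and $\ell_K$ is a local chart at $w$.

Suppose that (7) had two solutions for $\varepsilon=1/\nu$, some $K_\nu>\nu$ and some $u_\nu$, for every $\nu$. A subsequence of the $u_\nu$ converges, and this contradicts the uniqueness in Proposition 3. So we can fix $\varepsilon$ such that (7) has at most one solution for large $K$.

If the rest of the claim failed along a sequence $K_\nu\to\infty$, we could again assume $u_\nu\to u$. Proposition 3 with $q_\nu=(u_\nu,0)$ would then give a contradiction.

Write $G(u,K)$ for the solution of (7). Then $(G(u,K),K)\in S'$, and we define
$$\operatorname{Glue}(u,K)=(G(u,K),K).$$

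**Step 4. The three properties.**

(a) The map
$$\operatorname{Cut}(w,K)=(\ell_K(w),K)$$
is smooth on an open subset of $\widetilde{\mathcal M}^{\rm reg}(\gamma_-,\gamma_+)\times\mathbb R$, because it is built from the evaluation map. By Step 3 it is a local diffeomorphism at $(G(u,K),K)$. Near that point,
$$S'=\operatorname{Cut}^{-1}(\mathcal N\times\{0\}\times\mathbb R).$$
The inequality in (7) is an open condition in $(w,u,K)$. So, by uniqueness, the local inverse of Cut agrees with Glue on $\mathcal N\times\{0\}\times\mathbb R$. Thus Glue is a local diffeomorphism into $S'$. It is injective because Cut recovers $u$ and $K$.

(b) The solutions given by Proposition 3 for $q_\nu=(u_\nu,0)$ converge to $u$. They eventually satisfy (7) for $(u_\nu,K_\nu)$, so they equal $G(u_\nu,K_\nu)$.

(c) Suppose that $d_{K_\nu}(w_\nu,u)\to0$, with $u\in\mathcal N\subset S$. Then $A(w_\nu^{\pm K_\nu+s})\to A(u_\pm^s)$ for each $s$. By Lemma 2, $w_\nu$ reaches action $\alpha_\pm$ at time $\pm K_\nu+o(1)$.

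Move the centres to these times, as in Section 1. Then $\ell_{K_\nu}(w_\nu)=(u_\nu,0)$ with $u_\nu\to u$, and $d_{K_\nu}(w_\nu,u_\nu)\to0$. By (7), $w_\nu=G(u_\nu,K_\nu)$ for large $\nu$. ∎

## 6. Closed strings with vanishing charge

Now let $I=\mathbb R/\mathbb Z$, and let $J$ be independent of $t$. Let $\gamma_-,\gamma,\gamma_+$ be nondegenerate closed Reeb orbits, possibly multiply covered. Fix $\delta\in(0,1)$ smaller than the spectral gaps of their asymptotic operators.

Let $\mathcal B(\gamma_-,\gamma_+)$ consist of the maps that converge to some rotations of $\gamma_\pm$, in $W^{k,p}$ with weight $e^{\delta|\tau|}$. Define $\widetilde{\mathcal M}$ and $\mathcal M=\widetilde{\mathcal M}/\mathbb R$ as before.

The *charge*
$$Q_w(\tau)=\int_I\lambda(\partial_\tau w)\,dt$$
tends to zero at both ends, and $Q_w'$ is the $t$-mean of the second component $\Upsilon_2(w)$. So the zeros of $\Upsilon$ in $\mathcal B$ have vanishing charge. Also, $\Upsilon_2(w)$ always has integral zero. Accordingly, *regular* now means that $D\Upsilon(w)$ maps onto the pairs whose second component has integral zero.

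**Theorem 4.** *Theorem 1 holds in this setting, with the product of moduli spaces replaced by the space of pairs satisfying $u_-(+\infty)=u_+(-\infty)$ as parametrized loops, and with $\mathcal K_-\times\mathcal K_+$ replaced by any compact set of such pairs of regular trajectories. The map Glue can be chosen to commute with rotation of the cylinder.*

*Proof.* Replace $\Upsilon_2(w)$ by $\Upsilon_2(w)+Q_w$. This changes its mean from $Q_w'$ to $(\partial_\tau+1)Q_w$. Since $\partial_\tau+1$ is invertible on the weighted spaces, the zero set is unchanged, and regularity becomes ordinary surjectivity. The new operator is still local in $\tau$ and satisfies (L).

Let $\mathcal P$ be the set of matching regular pairs. Rotating $u_+$ shows that the matching condition is transverse, so $\mathcal P$ is a hypersurface in the product. Lemma 2, Step 3 of Proposition 3, and Section 5 apply unchanged. It remains to set up the spaces and prove (2)–(4).

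**Spaces.** Parametrize the orbits so that they are the limits of $u_\pm$. Near the images of $u_\pm$, use the metric $\lambda\otimes\lambda+d\lambda(\pi\cdot,J\pi\cdot)$, for which Reeb orbits are geodesics. Let $V$ be the line of constant multiples of $R$. Wherever $b$ equals an orbit, $F_b$ vanishes on $V$, since $V$ parametrizes rotations of that orbit.

The spaces $X_\pm$ now consist of sections that differ at each end from an element of $V$ by a weighted $W^{k,p}$ section. Let $X\subset X_-\oplus X_+$ consist of the pairs with the same limit $c\in V$ at the two inner ends. The operator $P$ is again invertible.

After translation, the weights are $\omega_\pm=e^{\delta|\tau\mp K|}$. Give $Y_K$ the weight $\omega=\min(\omega_-,\omega_+)$, as is usual in Morse–Bott gluing [FOOO].

Take new cutoffs $\beta_\pm=\beta(\pm\tau/K)$, where $\beta=0$ on $(-\infty,-\frac12]$ and $\beta=1$ on $[-\frac14,\infty)$. Fix a partition of unity $\chi_-+\chi_+=1$ with $\chi_\pm=1$ for $\pm\tau\ge1$. Put
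$$\mu(h_-,h_+)=c+\beta_-(h_--c)+\beta_+(h_+-c),\qquad \sigma h=(\chi_-h,\chi_+h),$$
with $c=0$ on the $Y$ spaces. Then $\mu\sigma=1$, and both maps are uniformly bounded on the $Y$ spaces. Give $X_K=\mu(X)$ the quotient norm.

**Proof of (2) and (3).** The weighted norms of $x_\pm$ and $x_K=\mu(x_-,x_+)$ over the middle tend to zero. This gives (2) as before.

For each of these three sections $x$, the error $(dF_\gamma(x)-D)h$ has norm at most $C|x|_a|h|_*$ on a middle square. Since $Dc=0$, it follows that $P_K\mu-\mu P$ differs by $o(1)$ from
$$(h_-,h_+)\mapsto[D,\beta_-](h_--c)+[D,\beta_+](h_+-c).$$
This operator is $O(1/K)$, because $\omega\le\omega_\pm$. Hence $P_K\mu P^{-1}\sigma=1+o(1)$, and $P_K$ has a uniformly bounded right inverse.

For (3), it remains to see that $P_K$ has index zero. In (1), the scalar block is now $g\mapsto\Delta g+\partial_\tau\bar g$, where $\bar g$ is the $t$-mean. It is invertible on functions of mean zero. On means it is $(\partial_\tau+1)\partial_\tau$, which is onto with kernel the constants. So this block has index one.

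The index of $D^\pi$ is the difference of the Conley–Zehnder indices of its limits, in a trivialization over the cylinder [Sa, Theorem 2.2]. Therefore
$$\operatorname{ind}dF_K=\operatorname{ind}dF_-+\operatorname{ind}dF_+-1=m .$$
Adding the $m$ equations $\ell_K$ gives $\operatorname{ind}P_K=0$.

**Proof of (4).** On a square where $b_K$ equals one of the three orbits, let $[h]_a$ be the $|\cdot|_a$-distance from $h$ to $V$. On the other squares, put $[h]_a=|h|_a$. The formula for $\mu$ gives
$$|h|_*+\Big(\sum_{a\in\mathbb Z}\omega(a)^p[h]_a^p\Big)^{1/p}\le C\|h\|.\tag{8}$$

On squares of the first kind, $d^2F_K(z)(e,h)=0$ whenever $z,e,h\in V$. Compare each argument with its nearest element of $V$ and use (L). For bounded $|z|_a$, this bounds the norm of $d^2F_K(z)(e,h)$ on every square by
$$C\big([e]_a|h|_a+|e|_a[h]_a+[z]_a|e|_a|h|_a\big).$$

The $F_K$ part of the remainder in (4) is the average over $s,s'\in[0,1]$ of
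$$d^2F_K(x_K+s'e)(e,h),\qquad e=x-x_K+sh .$$
Both $\|x_K\|$ and $|e|_*$ are bounded. So (8) bounds the weighted norm of this expression by
$$C\big(\|e\|\,|h|_*+|e|_*\|h\|\big)\le C'\big(\|x-x_K\|+|h|_*\big)\|h\| .$$
The $\ell_K$ part is bounded as before. This proves (4).

**Equivariance.** Choose $\mathcal N$ and $\mathcal N'$ invariant under rotation. In Step 2 of Section 5, replace the point values by finitely many Fourier coefficients of finitely many loops $u_\pm(\tau_i,\cdot)$. The same compactness argument gives an embedding. Take $\rho$ to be the nearest-point projection. Then (7) is invariant under simultaneous rotation of $w$ and $u$, so $G$ is equivariant. ∎

## 7. Scope

**Other bordered domains.** Section 4 uses the product structure of the domain only on its ends. Let $\Sigma_\pm$ be bordered surfaces with boundary punctures and fixed complex structures, joined by a neck to form $\Sigma_K$ as in [O, §6]. Use a Hermitian connection on $\xi$, and count each compact core as one more square. The proof of Proposition 3 then applies word for word. Section 5, with $K$ fixed and $A$ omitted, embeds any relatively compact open set of regular pairs as an open set of instantons on $\Sigma_K$, for all large $K$.

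**The symplectization.** Solving $df=w^*\lambda\circ j$ identifies our strips and cylinders with pseudoholomorphic ones in $\mathbb R\times M$, modulo translation of the target. Theorems 1 and 4 therefore glue these curves too.

**What is not reproved.** The construction of contact instanton homology in [O] combines gluing with compactness results from other papers. Compactness, including the upgrade from local to uniform convergence on necks, is not treated here. Nor is the gluing of buildings in nontrivial cobordisms, which [O] reduces to the standard theory.
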